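\documentclass[a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\pass}{\rightsquigarrow}
\newcommand{\dia}{\hfill$\Diamond$}

\title{One-dimensional Stochastic Differential Equations\\ with an Arbitrary Set of Drift Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
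\maketitle
\hrule
\begin{abstract}
\noindent S. Blei and H.J. Engelbert characterized existence and uniqueness in law for one-dimensional equations with generalized and singular drift. Their criteria require a countable set of singularities, exclude reflection, and concern solutions which remain semimartingales in natural scale. We give necessary and sufficient conditions without these restrictions, and we also allow the jumps of the local time to be left unspecified. For every drift function with uncountably many singularities, both known criteria fail. Existence is then governed by a new integral test, and there are symmetric solutions which are not semimartingales in natural scale.
\end{abstract}
\hrule

\section{Introduction and Preliminaries}

All filtrations below satisfy the usual conditions, and probability spaces are enlarged without comment when further Wiener processes are needed. We put $1/0=+\infty$ and $0\cdot(+\infty)=0$. The tools from stochastic calculus on which we rely are collected in the Appendix.

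A \emph{drift function} is a right-continuous function $f\ge0$ of locally bounded variation for which $1/f$ is locally integrable. Given such an $f$ and a Borel function $b:\R\to\R$, S. Blei and H.J. Engelbert \cite{BE} introduced the stochastic differential equation with generalized and singular drift
\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(X_s)\dd B_s+\int_\R L_m^X(t,y)\dd f(y).
\end{equation}

\begin{defi}
A \emph{solution} of Eq.~\eqref{sde} is a continuous adapted process $X$ with values in $[-\infty,+\infty]$ and the following properties.

(i) $X_0$ is real, $X$ is stopped at its explosion time $S$, and $X$ is a semimartingale up to $S$.

(ii) There is an adapted field $L_m^X\ge0$, continuous and increasing in $t$ and c\`adl\`ag in $x$, such that, with $m(\mathrm dx)=2f(x)\dd x$,
\[
\int_0^t h(X_s)\dd\qv X_s=\int_\R h(x)L_m^X(t,x)\,m(\mathrm dx),\qquad t<S,\ h\ge0\text{ Borel}.
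\]

(iii) Eq.~\eqref{sde} holds on $[0,S)$ for some Wiener process $B$ of the underlying filtration.
\end{defi}

Uniqueness always means uniqueness in law. The \emph{singular set} is $F=F_+\cup F_-$, where $F_+=\{x:f(x)=0\}$ and $F_-=\{x:f(x-)=0\}$. It is closed and of Lebesgue measure zero. With $G(x)=\int_0^x f^{-1}(y)\dd y$, a solution is called \emph{good} if $G(X)$ is a semimartingale up to $S$.

Eq.~\eqref{sde} does not prescribe the jumps of $L_m^X(t,\cdot)$ on $F_-$. We therefore fix a set function $\nu$ which is a finite signed measure on each bounded interval and is carried by $F_-$, as well as a Borel set $J\subseteq F_-$, and consider
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\text{(i)}&&X\text{ is a solution of Eq.~\eqref{sde}},\\
&\text{(ii)}&&L_m^X(t,a)-L_m^X(t,a-)=2\,\nu(\{a\})\,L_m^X(t,a),\quad t<S,\ a\in F_-\setminus J,\ \text{a.s.}
\end{aligned}\right.
\end{equation}
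For $J=F_-$ this is Eq.~\eqref{sde} itself. For $J=\emptyset$ we obtain the \emph{skew} solutions of \cite{BE}. If also $\nu=0$, we obtain the \emph{symmetric} solutions, that is, those with continuous $L_m^X$.

Let $N_b=\{b=0\}$. Let $E_+$ (resp.\ $E_-$) be the set of points such that $fb^{-2}$ is integrable over none of their right (resp.\ left) neighbourhoods. The closed set $E=E_+\cup E_-$ is denoted by $E_{b/\sqrt f}$ in \cite{BE}. The main result of that paper is the following

\begin{theorem}[{\cite[Theorems 4.6, 4.8, 5.16, 5.19]{BE}}]\label{old}
Let $F$ be countable and $\nu(\{a\})<1/2$ for all $a$. A skew good solution exists for every initial distribution if and only if $E\subseteq N_b$. It exists and is unique for every initial distribution if and only if $E=N_b$.
\end{theorem}

For arbitrary $F$, it is shown in \cite{BE} that $E\subseteq N_b$ suffices for existence and that, given this inclusion, uniqueness forces $E=N_b$. The word ``good'' is removed there when the accumulation points of $F$ form a locally finite set. The authors conjecture that in general one has to leave the class of semimartingales.

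We solve the existence and uniqueness problem for Eq.~\eqref{main} with arbitrary $f$, $b$, $\nu$ and $J$, among all solutions. In terms of four sets $C,Q,R_+,R_-$, which are defined explicitly at the end of this section, the answer is as follows (Theorems \ref{existence} and \ref{uniqueness}).
\begin{itemize}
\item A solution exists for every initial distribution if and only if each point of $Q$ lies in \emph{at least one} of the sets $N_b,R_+,R_-$.
\item A unique solution exists for every initial distribution if and only if $C\cup N_b\subseteq Q$ and each point of $Q$ lies in \emph{exactly one} of these three sets.
\end{itemize}
For skew solutions with $\nu(\{a\})<1/2$, the second condition says that $E=N_b$ and $F\setminus E$ is countable. Countability of $F\setminus E$ is also necessary and sufficient for all such solutions to be good (Theorem \ref{skew}), which confirms the conjecture just mentioned. Neither half of Theorem \ref{old} extends to any drift function with uncountable $F$ (Corollary \ref{sharp}). As in \cite{BE}, our criteria refer to all initial distributions at once, and we do not discuss pathwise uniqueness.

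The case $F=\emptyset$ is due to H.J. Engelbert and W. Schmidt \cite{ES}, whose method of time change we use throughout; see also J.F. Le Gall \cite{LG}. For reflection, and for drift measures with atoms of size at least $1/2$, we refer to W. Schmidt \cite{Sch} and to \cite{BE2}. Isolated singular points of equations with ordinary drift were classified by A.S. Cherny and H.J. Engelbert \cite{CE}. Later work closest to ours has unit diffusion coefficient and uses Dirichlet forms. Y. Ouknine, F. Russo and G. Trutnau \cite{ORT} treat skew points with one accumulation point. L. Li \cite{Li} characterizes existence and uniqueness within a class of distorted Brownian motions, allowing Cantor sets of singularities. He obtains non-uniqueness from the freedom to multiply the density by a constant on each complementary interval, and Lemma \ref{gauge} below expresses the same freedom. Here $b$ is merely measurable and no Markov property is assumed.

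Section \ref{sec:loc} simplifies the jump condition. In Section \ref{sec:space} we pass to natural scale and determine where a solution can move. Section \ref{sec:constr} constructs solutions which perform these motions. The general criteria are proved in Section \ref{sec:main} and specialized to symmetric and skew solutions in Section \ref{sec:skew}.

We now introduce the sets announced above. Put $\alpha(a)=\nu(\{a\})$ for $a\notin J$ and $\alpha(a)=0$ for $a\in J$. Let $F^*$ be the set of condensation points of $F$; it is perfect or empty, and $F\setminus F^*$ is countable. Define
\begin{gather*}
D=J\cup\{\alpha\ge\tfrac12\},\qquad C=F^*\cup\overline D,\qquad Q=E\cup\{\alpha\ge\tfrac12\},\\
Q_+=E_+\cup(E\setminus D)\cup\{\alpha>\tfrac12\},\qquad Q_-=E_-\cup(E\setminus D)\cup\{\alpha\ge\tfrac12\}.
\end{gather*}
As we shall see, $C$ is where $G(X)$ may have a drift, and $Q_\pm$ is where $L_m^X(t,\cdot\,\pm)$ has to vanish. The sets $C\subseteq F$ and $Q=Q_+\cup Q_-$ are closed. Moreover,
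\begin{equation}\label{setfacts}
Q\setminus Q_\pm\subseteq D,\qquad\text{and every isolated point of $C$ belongs to $D$.}
\end{equation}
Write $c_+(y)=\inf(C\cap(y,\infty))$ and $c_-(y)=\sup(C\cap(-\infty,y))$, with $\inf\emptyset=+\infty$, $\sup\emptyset=-\infty$.

\begin{defi}\label{def:pass}
For $x<z$ we write $x\pass z$ if

(a) $c_+(q)=q$ for every $q\in Q_+\cap[x,z)$, and

(b) $\displaystyle\int_x^z\bigl(G(c_+(y)\wedge z)-G(y)\bigr)\frac{f(y)}{b^2(y)}\dd y<+\infty$.

\noindent For $x>z$ we write $x\pass z$ if $c_-(q)=q$ for every $q\in Q_-\cap(z,x]$ and
\[
\int_z^x\bigl(G(y)-G(c_-(y)\vee z)\bigr)\frac{f(y)}{b^2(y)}\dd y<+\infty.
\]
Finally, $R_+=\{x:x\pass z\text{ for some }z>x\}$ and $R_-=\{x:x\pass z\text{ for some }z<x\}$.
\end{defi}

Statements about motion to the right have mirror images for motion to the left, which we use without formulating them.

\begin{lemma}\label{elem}
(i) If $x\pass z$ and $x\le x'<z'\le z$, then $x'\pass z'$. In particular $[x,z)\subseteq R_+$.

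(ii) $\R\setminus Q\subseteq R_+$ and $Q\cap R_+\subseteq C$.

(iii) If $x<x'<z$, $x'\in C$ and $x\pass x'\pass z$, then $x\pass z$.

(iv) Let $x\in R_+$ and suppose that $r(x):=\sup\{z>x:x\pass z\}$ is finite. Then $r(x)\in Q$. If moreover $x\pass r(x)$, then $r(x)\notin R_+$.
\end{lemma}

\begin{proof}
Assertions (i) and (iii) are immediate. The first part of (ii) holds because $Q$ is closed and contains $E$. The second follows from (a) and \eqref{setfacts}.

For (iv), assume $r(x)\notin Q$ and choose $x<z_1<z_2<r(x)<z_3$ with $[z_1,z_3]\cap Q=\emptyset$. Since $x\pass z_2$, condition (a) holds for $z_3$. On $[x,z_1]$ the integrand in (b) for $z_3$ is at most a constant multiple of that for $z_2$, and $fb^{-2}$ is integrable on $[z_1,z_3]$. Thus $x\pass z_3$, a contradiction. The last claim follows from (ii) and (iii).
\end{proof}

\section{The Local Time $L_m^X$ and its Jumps}\label{sec:loc}

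We use the following properties of a solution of Eq.~\eqref{sde}, which hold a.s.\ for all $t<S$ \cite[Lemma 2.1, Theorem 2.5, Corollary 2.7, Lemma 2.8]{BE}. The right semimartingale local time of $X$ is $2f(x)L_m^X(t,x)$. The measure $L_m^X(\mathrm dt,x\pm)$ is carried by $\{X=x\}$. The function $L_m^X(t,\cdot)$ is continuous outside $F_-$. Finally, $\int_0^tf^{-2}(X_s)\dd\qv X_s<\infty$.

Our first observation is that Eq.~\eqref{sde} does not determine its drift function.

\begin{lemma}\label{gauge}
Let $\rho>0$ be locally bounded away from zero. Suppose that $\rho$ is a locally uniform limit of right-continuous functions $\rho_n$ of locally bounded variation with $\mathrm d\rho_n$ carried by $F_-$. Then $\widetilde f=\rho f$ is a drift function with the same sets $F_\pm$, and Eq.~\eqref{sde} has the same solutions for $f$ and $\widetilde f$. The local times are related by $L^X_{\widetilde m}=L_m^X/\rho$.
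\end{lemma}

\begin{proof}
The product rule gives $\mathrm d(\rho_nf)=\rho_n\dd f+f(\cdot-)\dd\rho_n=\rho_n\dd f$. Integrating over bounded intervals and letting $n\to\infty$, we find that $\widetilde f$ has locally bounded variation and $\mathrm d\widetilde f=\rho\dd f$. Since also $\widetilde m=\rho\,m$, the remaining claims follow.
\end{proof}

We apply the lemma with $\log\rho$ a pure jump function whose jumps are $-\log(1-2\alpha(a))$ at the points with $\alpha(a)<1/2$. These jumps are locally summable. At the points of $F_-\setminus D$, condition \eqref{main}(ii) then becomes continuity of $L^X_{\widetilde m}$; at the other points it is unchanged. The sets defined in Section 1 stay the same, because $\rho$ and $1/\rho$ are locally bounded. Good solutions also stay the same, because $\widetilde G\circ G^{-1}$ and its inverse have derivatives of locally bounded variation. \emph{Hence, in all proofs we may and do assume that $\alpha=0$ outside $D$.}

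\begin{lemma}\label{side}
A solution of Eq.~\eqref{sde} solves Eq.~\eqref{main} if and only if, a.s.\ for all $t<S$, the field $L=L_m^X$ satisfies
\begin{equation}\label{S}
L(t,\cdot)\text{ is continuous outside }D,\qquad L(t,q\pm)=0\ \text{ for }q\in Q_\pm.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{main}(ii) reads $L(t,a-)=(1-2\alpha(a))L(t,a)$. It means continuity for $a\notin D$, it means $L(t,a-)=0$ if $\alpha(a)=1/2$, and it means $L(t,a\pm)=0$ if $\alpha(a)>1/2$. Thus \eqref{S} is sufficient. For necessity it remains to note that
\begin{equation}\label{time}
2\int_\R L(t,x)\frac{f(x)}{b^2(x)}\dd x=\int_0^t\ind_{\{b\ne0\}}(X_s)\dd s\le t,
\end{equation}
which forces $L(t,q\pm)=0$ for $q\in E_\pm$. On $E\setminus D$, continuity makes both limits vanish.
\end{proof}

\section{Space Transformation}\label{sec:space}

Let $I=G(\R)$ and let $H$ be the inverse of $G$, extended continuously to the end points of $I$. We put $\sigma=(b/f)\circ H$ outside the null set $G(F_+)$, $\sigma=b\circ H$ on that set, and $\sigma=0$ outside $I$. The measure $\mu(\mathrm dy)=\sigma^{-2}(y)\dd y$ on $I$ is the image of $fb^{-2}\dd x$ under $G$.

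\emph{When working in $I$, we transport the sets $F,F_\pm,F^*,N_b,E,C,D,Q,Q_\pm,R_\pm$, the maps $c_\pm,r$ and the relation $\pass$ by $G$, and keep their names.} Then $N_b$ is the zero set of $\sigma$ in $I$, the set $F$ is still a null set, and condition (b) of Definition \ref{def:pass} becomes
\begin{equation}\label{test}
\int_x^z\bigl(c_+(y)\wedge z-y\bigr)\,\mu(\mathrm dy)<+\infty.
\end{equation}

Let $X$ be a solution of Eq.~\eqref{main}, not necessarily good, and set
\[
Y=G(X),\qquad M_t=\int_0^t\sigma(Y_s)\dd B_s,\qquad \ell(t,y)=2L_m^X(t,H(y)).
\]
Then $M$ is a local martingale up to $S$, and $\ell$ is the occupation density of $Y$ with respect to $\mathrm d\qv M$. In particular, $Y$ spends no time in a null set disjoint from $N_b$. We write $T_v$ for the first hitting time of $v$ by $Y$, and $\pi_{u,v}(y)=(y\vee u)\wedge v$.

\begin{lemma}\label{gap}
Let $u<v$ be points of $I$ with $(u,v)\cap C=\emptyset$. Then, a.s.\ for all $t<S$,
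\begin{equation}\label{gapformula}
\pi_{u,v}(Y_t)-\pi_{u,v}(Y_0)=\int_0^t\ind_{(u,v)}(Y_s)\dd M_s+\tfrac12\ell(t,u)-\tfrac12\ell(t,v-).
\end{equation}
\end{lemma}

\begin{proof}
If $[u,v]\cap F=\emptyset$, we follow \cite[proof of Theorem 3.3]{BE} and apply the It\^o--Tanaka formula to $X$ and a primitive of $g=f^{-1}\ind_{[H(u),H(v))}$. The terms of bounded variation add up to
\[
\int L_m^X(t,x)\bigl(g(x-)\dd f(x)+f(x)\dd g(x)\bigr)=\int L_m^X(t,x)\dd(gf)(x)=\tfrac12\ell(t,u)-\tfrac12\ell(t,v).
\]
This gives \eqref{gapformula}.

Now fix $t$, and let $\Delta(u,v)$ be the difference of the two sides of \eqref{gapformula}, taken to be zero on $\{t\ge S\}$. Let $O$ be a component of $I\setminus C$ and $u\in O$. By \eqref{S}, $\Delta$ is additive over adjacent subintervals of $O$, and $v\mapsto\Delta(u,v)$ is continuous in probability on $O\cap(u,\infty)$. By the first step this map is locally constant outside the countable set $F\cap O$. Its range is therefore a countable connected subset of the metric space $L^0(\PP)$, hence a single point. Letting $v\downarrow u$ shows that this point is $0$.

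End points of $O$ are reached by one-sided limits. Thus \eqref{gapformula} holds a.s.\ for all rational $t<S$. It extends to all $t<S$, since $\ell(\cdot,v-)$ is monotone and the other terms are continuous.
\end{proof}

To cross an interval free of $C$, the process has to accumulate local time.

\begin{lemma}\label{cost}
Let $u,v$ be as in Lemma \ref{gap} and $Y_0\le u$. Then
\[
\PP\bigl(T_v<\infty,\ \ell(T_v,u)\le2\varepsilon(v-u)\bigr)\le\varepsilon,\qquad\varepsilon>0.
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\inf\{t:\ell(t,u)>2\varepsilon(v-u)\}$, and let $S_n\uparrow S$ be bounded stopping times, smaller than $S$, which reduce $M$ to a square integrable martingale. Taking expectations in \eqref{gapformula} at $T_v\wedge\vartheta\wedge S_n$ gives
$(v-u)\PP(T_v\le\vartheta\wedge S_n)\le\varepsilon(v-u)$. Let $n\to\infty$.
\end{proof}

The second half of the next proof uses the argument known as Jeulin's lemma \cite{Je}.

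\begin{proposition}\label{necessary}
Let $x\ne z$ be points of $I$. If, with positive probability, $Y$ visits $x$ and later $z$, then $x\pass z$.
\end{proposition}

\begin{proof}
Let $x<z$. Conditioning on $\{T_x<\infty\}$ and shifting time by $T_x$ produces another solution, so we may assume $Y_0=x$. Choose $t$ with $p=\PP(T_z\le t)>0$.

Let $y\in[x,z)$ satisfy $c_+(y)>y$. Lemma \ref{cost} with $u=y$, $v=c_+(y)\wedge z$ and $\varepsilon=p/2$ shows that the event $\{T_z\le t,\ \ell(T_z,y)>p(v-y)\}$ has probability at least $p/2$. Hence
\[
\EE\bigl[\ell(T_z,y);\,T_z\le t\bigr]\ge\tfrac12p^2\bigl(c_+(y)\wedge z-y\bigr).
\]
By \eqref{S}, such a point $y$ cannot belong to $Q_+$, which is (a). The inequality is trivial when $c_+(y)=y$. We integrate it over $[x,z)$ with respect to $\mu$. By \eqref{time} the left side has integral at most $t$, and \eqref{test} follows.
\end{proof}

\begin{corollary}\label{oneway}
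Almost surely, for all $s<t<S$: if $Y_s\notin R_+$ then $Y_t\le Y_s$, and if $Y_s\notin R_-$ then $Y_t\ge Y_s$.
\end{corollary}

\begin{proof}
Take a countable dense subset of $I\setminus R_+$ which contains the countably many points of $I\setminus R_+$ isolated from the right. If $Y_s\notin R_+$ and $Y_t>Y_s$, the path visits a point $x$ of this subset and later a rational $z>x$. By Proposition \ref{necessary}, each of these countably many events is null.
\end{proof}

We turn to the inverse transformation. For a continuous semimartingale $Y$, let $L^Y$ be its right local time. By \cite[Lemma 3.13]{BE}, $\ell=L^Y$ for every good solution.

\begin{defi}\label{adm}
A continuous process $Y$, started in $I$ and stopped on leaving $I$, is \emph{admissible} if, up to its exit time, it is a semimartingale $Y=Y_0+M+V$ with local martingale part $M$ such that
\[
\qv M_t=\int_0^t\sigma^2(Y_s)\dd s,\qquad \mathrm dV\text{ is carried by }\{Y\in C\},\qquad L^Y\text{ satisfies \eqref{S}}.
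\]
\end{defi}

\begin{lemma}\label{back}
If $Y$ is admissible, then $H(Y)$ is a good solution of Eq.~\eqref{main}.
\end{lemma}

\begin{proof}
We can write $M=\int\sigma(Y)\dd B$ for a Wiener process $B$. The set $C\setminus F_-$ is countable, since its points correspond to jumps of $f$, and it is disjoint from $D$. By \eqref{S} and \eqref{jump}, $\mathrm dV$ is therefore carried by $\{Y\in F_-\}$. Thus
\[
Y_t=Y_0+\int_0^t\sigma(Y_s)\dd B_s+\int_0^t\ind_{F_-}(Y_s)\dd Y_s.
\]
According to \cite[Theorem 3.18 and Remark 3.19]{BE}, $H$ maps every solution of this equation, stopped on leaving $I$, to a solution of Eq.~\eqref{sde}. This solution is good, so $\ell=L^Y$ and Lemma \ref{side} applies.
\end{proof}

\section{Construction of Good Solutions}\label{sec:constr}

Admissible processes will be obtained by time change. Let $Z=Z_0+W+V$ be a continuous $I$-valued semimartingale on a stochastic interval $[0,\zeta)$, with $\qv W_t=t$ there. Suppose that $\mathrm dV$ is carried by $\{Z\in C\}$, that $L^Z$ satisfies \eqref{S}, and that
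\begin{equation}\label{clock}
K_t:=\int_0^t\sigma^{-2}(Z_s)\dd s<+\infty,\qquad t<\zeta.
\end{equation}
Since $\sigma$ is real-valued, $K$ is strictly increasing. We call $Y=Z\circ K^{-1}$ the \emph{time change} of $Z$. As $\sigma(Z_s)\ne0$ for a.e.\ $s<\zeta$, we have $K^{-1}_t=\int_0^t\sigma^2(Y_s)\dd s$. Hence $Y$ has the three properties in Definition \ref{adm} on $[0,K_\zeta)$. These properties are additive in time. They are thus preserved if, at a stopping time, the process is continued by an admissible one that is conditionally independent of the past.

Note also that $K_\infty=\infty$ if $Z$ crosses infinitely often a fixed interval in which it evolves as a Wiener process. Indeed, the successive passages from the midpoint to the boundary of the interval contribute independent, identically distributed, positive amounts.

We call $a\in I$ a \emph{floor} if either $a\in D\setminus Q_+$, or $a\notin Q$ and $c_-(a)=a$. We call it a \emph{ceiling} if either $a\in D\setminus Q_-$, or $a\notin Q$ and $c_+(a)=a$. From \eqref{setfacts} we get:
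\begin{equation}\label{floors}
\begin{gathered}
\text{every $a\in C\setminus Q_+$ with $c_+(a)>a$ is a floor;}\\
\text{every $a\in C\setminus Q$ is a floor or a ceiling.}
\end{gathered}
\end{equation}

The next lemma shows that a process can be prevented from falling far below a floor. Where reflection is forbidden by \eqref{S}, we use a barrier which retreats through $F^*$ as it is pushed. This is a nonlinear version of Brownian motion perturbed at its minimum, for which see, e.g., \cite{CPY}.

\begin{lemma}\label{block}
Let $a$ be a floor, $\delta>0$, and $\beta$ a Wiener process with running minimum $\underline\beta$. There are $a'\in[a-\delta,a]\cap I$ and a continuous increasing function $\chi$ with $\chi(0)=0$ such that $A=\chi(-\underline\beta)$ and $Z=a+\beta+A$ have the following properties.

(i) Either $a'=a$ or $[a',a]\cap Q=\emptyset$. Moreover, $\mu([a',a])\le1$.

(ii) $Z\ge a'$. The measure $\mathrm dA$ is carried by $\{Z\in C\cap[a',a]\}$, and it charges a set $\{Z=y\}$ only if $y\in D\setminus Q_+$.

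(iii) For finite $v\in(a,\sup I]$, the first hitting time $\tau$ of $v$ satisfies $\EE\tau\le(v-a')^2$, $\EE A_\tau=v-a$ and
\[
\EE\int_0^\tau\sigma^{-2}(Z_s)\dd s\le2(v-a)+2\int_a^v(v-y)\,\mu(\mathrm dy).
\]
\end{lemma}

\begin{proof}
If $a\in D\setminus Q_+$, take $a'=a$. Otherwise decrease $\delta$ so that $[a-\delta,a]\subseteq I\setminus Q$ and $\mu([a-\delta,a])\le1$; if this interval meets $D$, take for $a'$ a point of the intersection. In both cases put $\chi(s)=(s-(a-a'))^+$. Then $Z$ is a Wiener process reflected at $a'$, and (i), (ii) hold.

In the remaining case $F^*\cap(a-\delta,a)$ is non-empty, hence uncountable, and so it carries an atomless probability measure $\gamma$. Let $a'=\min\operatorname{supp}\gamma$ and
\[
\Gamma(y)=-\log\gamma((-\infty,y]),\qquad\psi(y)=a-y+\Gamma(y),\qquad y\in(a',a].
\]
Then $\psi$ is a decreasing homeomorphism of $(a',a]$ onto $[0,\infty)$. Put $\chi=\Gamma\circ\psi^{-1}$ and $\underline Z=\psi^{-1}(-\underline\beta)$. We have
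\[
A=\Gamma(\underline Z),\qquad Z=\underline Z+\beta-\underline\beta>a'.
\]
The measure $\mathrm dA$ is carried by $\{\beta=\underline\beta\}=\{Z=\underline Z\}$. Its image under $\underline Z$ is dominated by $-\mathrm d\Gamma$, which is atomless and carried by $F^*$. This proves (i) and (ii).

By It\^o's formula, $(Z_t-a')^2-t$ is a local submartingale. This gives the bound on $\EE\tau$, and then $\EE\beta_\tau=0$ gives $\EE A_\tau=v-a$. Tanaka's formula and $\mathrm dA\ge0$ yield $\EE L^Z(\tau,y)\le2(v-y\vee a)$ for $y\in[a',v]$. Integration with respect to $\mu$ completes the proof.
\end{proof}

We call $(Z_t)_{t\le\tau}$ a \emph{block} from $a$ to $v$. For $v=+\infty$ we put $\tau=\infty$. A block from a ceiling down to a lower point is defined symmetrically, with $A$ decreasing.

\begin{proposition}\label{escape}
Suppose that $Q\subseteq N_b\cup R_+\cup R_-$ and let $x\in Q\cap R_+$. There is an admissible process $Y$ with $Y_0=x$ which a.s.\ satisfies $Y\ge x$ and is not constant.
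\end{proposition}

\begin{proof}
\textbf{1)} \emph{Choice of the blocks.} Let $r=r(x)\le\sup I$, and let $(a_i,v_i)$ be the components of $(x,r)\setminus C$. By Lemma \ref{elem}, $x\in C$ and these components do not meet $Q$. By (a) and \eqref{floors}, every $a_i$ lies outside $Q_+$ and is a floor. Take independent blocks $Z^i=a_i+\beta^i+A^i$ from $a_i$ to $v_i$, with $\delta=1\wedge(v_i-a_i)$ and durations $\tau_i$, and order them from left to right. We distinguish two cases.

\emph{Case A: $r\in I$ and $r\in R_-$.} By Lemma \ref{elem}, $r\in C$. Choose $z<r$ with $r\pass z$ and an index $k$ with $v_k\in(z,r]$. Then $v_k\in C$ and $c_-(v_k)<v_k$. Hence $v_k\notin Q_-$ and $v_k$ is a ceiling. Since $a_k\notin Q_+$, $v_k\notin Q_-$ and $(a_k,v_k)\cap Q=\emptyset$, we have $\mu([a_k,v_k])<\infty$. We keep the blocks with $a_i<a_k$. After them we place an infinite sequence of independent blocks, going alternately from $a_k$ to $v_k$ and back.

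\emph{Case B: otherwise.} We keep all blocks.

\textbf{2)} \emph{Concatenation.} For a bounded component, Lemma \ref{block} gives
\[
\EE(\tau_i+A^i_{\tau_i})\le4(v_i-a_i)^2+(v_i-a_i),
\]
which is summable over the components in any bounded interval. Thus the total duration $s_i$ of the blocks preceding block $i$ is finite. Let $\theta^i_t=(t-s_i)^+\wedge\tau_i$ and $\zeta=\sum_i\tau_i$, and put
\[
W_t=\sum_i\beta^i_{\theta^i_t},\qquad V_t=\sum_iA^i_{\theta^i_t},\qquad Z=x+W+V.
\]
By Lemma \ref{concat}, $W$ is a continuous martingale with $\qv W_t=t\wedge\zeta$. The series for $V$ converges in variation on compact subintervals of $[0,\zeta)$. Since $C$ is a null set, the displacements of the blocks preceding block $i$ lead from $x$ exactly to its starting point. Consequently $Z_t=Z^i_{t-s_i}$ on $[s_i,s_i+\tau_i)$. These intervals fill $[0,\zeta)$ up to a null set.

\textbf{3)} \emph{Condition \eqref{S}.} By Lemma \ref{block}(ii) and \eqref{jump}, $\mathrm dV$ is carried by $\{Z\in C\}$ and $L^Z$ is continuous outside $D$. Let $q\in Q\cap[x,a_k]$ in Case A, or $q\in Q\cap[x,r)$ in Case B. Before the blocks to the left of $q$ are completed, $Z<q$. Afterwards $Z\ge q$, by Lemma \ref{block}(i). In particular $Z\ge x$. It follows that $L^Z(\cdot,q-)=0$, and so
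\[
L^Z(t,q)=2\int_0^t\ind_{\{q\}}(Z_s)\dd V_s.
\]
This vanishes for $q\in Q_+$ by Lemma \ref{block}(ii). If $q\in Q$ and $q\ge v_k$ in Case A, then $Z\le q$ at all times. Hence $L^Z(\cdot,q)=0$, and in the same way $L^Z(\cdot,q-)=0$ for $q\in Q_-$. No other point of $Q$ is visited before $\zeta$.

\textbf{4)} \emph{The clock.} Let $x<z<r$, with $z\le a_k$ in Case A. By Lemma \ref{block}(iii), the value of $K$ at the first hitting time of $z$ has expectation at most
\[
2(z-x)+2\int_x^z(c_+(y)\wedge z-y)\,\mu(\mathrm dy)<+\infty.
\]
Each alternating block in Case A also contributes a finite amount. Thus \eqref{clock} holds. Let $Y$ be the time change of $Z$.

\textbf{5)} \emph{The terminal time.} In Case A, and in Case B if there is an unbounded component, $K_\zeta=\infty$ by recurrence, and $Y$ is admissible. In all other cases $Z_t\to r$ as $t\uparrow\zeta$, and we put $Y=r$ on $[K_\zeta,\infty)$. If $r=\sup I$, then $Y$ is admissible.

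It remains to consider $r\in I\setminus R_-$. By step 2), $\zeta$ and $V_\zeta$ are finite, so $Y$ is a semimartingale on $[0,\infty)$. It is admissible for the coefficient obtained by setting $\sigma(r)=0$, a change which does not affect $\pass$. If $K_\zeta=\infty$ a.s., this change is irrelevant. Otherwise Lemma \ref{back} and Proposition \ref{necessary}, applied to the changed coefficient, give $x\pass r$. Then $r\in Q\setminus R_+$ by Lemma \ref{elem}(iv). Our hypothesis yields $r\in N_b$, so no change was needed.
\end{proof}

\section{General Jump Conditions --- Existence and Uniqueness}\label{sec:main}

In this section $f$, $b$, $\nu$ and $J$ are arbitrary.

\begin{theorem}\label{existence}
Eq.~\eqref{main} has a solution for every initial distribution if and only if
\begin{equation}\label{excond}
Q\subseteq N_b\cup R_+\cup R_-.
\end{equation}
In that case it has a good solution for every initial distribution.
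\end{theorem}

\begin{proof}
A solution started at $x\notin R_+\cup R_-$ is constant by Corollary \ref{oneway}. Then $0=\qv X_t=b^2(x)t$, so $x\in N_b$. Thus \eqref{excond} is necessary.

Assume \eqref{excond}. By Lemma \ref{back} it suffices to construct admissible processes. From $x\in Q\cap N_b$ we take the constant process. From $x\in(Q\cap R_+)\setminus N_b$ we take the process of Proposition \ref{escape}, and from the other points of $Q$ its mirror image.

From $x\notin Q$ we run a Wiener process up to its exit time $\zeta$ from the component of $I\setminus Q$ containing $x$. As $\mu$ is locally finite on this component, \eqref{clock} holds, and we take the time change. If $K_\zeta<\infty$, then $\zeta<\infty$ and an end point is reached. If this point is not in $I$, we stop there. Otherwise it belongs to $Q$, and we continue with the process already chosen for it. We call the result the \emph{basic process} from $x$.

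These choices can be made measurably in $x$. Indeed, if $x<x'<r(x)$ with $x,x'\in Q\cap R_+$, then $r(x')=r(x)$ by Lemma \ref{elem}. So $Q\cap R_+$ is the union of countably many sets on which $r$ is constant, each the intersection of $Q$ with an interval. On such a set we fix the blocks once and for all, select those with $a_i\ge x$, and in Case A take the first suitable $k$ in a fixed enumeration. The same applies to $Q\cap R_-$, and $I\setminus Q$ has countably many components. Starting the construction at an independent random point gives any prescribed initial distribution.
\end{proof}

\begin{theorem}\label{uniqueness}
The following statements are equivalent.

(i) Eq.~\eqref{main} has a unique solution for every initial distribution.

(ii) Eq.~\eqref{main} has a unique good solution for every initial distribution.

(iii) $C\cup N_b\subseteq Q$, and every point of $Q$ belongs to exactly one of the sets $N_b$, $R_+$, $R_-$.
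\end{theorem}

\begin{proof}
By Theorem \ref{existence}, (i) implies (ii).

\textbf{1)} Assume (ii), so that \eqref{excond} holds. From a point of $Q$ there starts a constant admissible process if the point is in $N_b$, a non-constant one staying to its right if it is in $R_+$, and a non-constant one staying to its left if it is in $R_-$. Hence it lies in exactly one of these sets. From a point of $N_b\setminus Q$, the constant process and the basic process would have different laws. Thus $N_b\subseteq Q$.

Suppose that $x\in C\setminus Q$. By \eqref{floors} and symmetry, we may assume that $x$ is a floor. Choose $\varepsilon>0$ with $[x-\varepsilon,x+\varepsilon]\subseteq I\setminus Q$. Take the time change of a block from $x$ to $x+\varepsilon$ with $\delta<\varepsilon$, and continue it by the basic process. This admissible process reaches $x+\varepsilon$ before $x-\varepsilon$ a.s. The basic process from $x$ does so with probability $1/2$. This contradicts (ii), and (iii) follows.

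\textbf{2)} Assume (iii). Existence follows from Theorem \ref{existence}. Let $X$ be any solution and use the notation of Section \ref{sec:space}. Let $(u_i,v_i)$ now be the components of $I\setminus Q$; they meet neither $C$ nor $N_b$. Put
\[
\pi_i=\pi_{u_i,v_i},\qquad M^i_t=\int_0^t\ind_{(u_i,v_i)}(Y_s)\dd M_s,\qquad\eta^i_t=\int_0^t\ind_{(u_i,v_i)}(Y_s)\dd s.
\]
The $M^i$ are orthogonal. By Knight's theorem, $M^i=\beta^i\circ\qv{M^i}$ on $[0,S)$, where the $\beta^i$ are independent Wiener processes, independent of $Y_0$. We show that $Y$ is recovered from $Y_0$ and $(\beta^i)$ by a measurable procedure which is the same for all solutions. This will prove (i).

Let $Z^i$ be the Skorokhod reflection of $\pi_i(Y_0)+\beta^i$ at those end points of $(u_i,v_i)$ which belong to $I$. Lemma \ref{gap} says that $\pi_i(Y)$ solves the corresponding Skorokhod problem for $\pi_i(Y_0)+M^i$. (At an end point outside $I$, pass to the limit; the local time term disappears.) Hence $\pi_i(Y)=Z^i\circ\qv{M^i}$ on $[0,S)$. Define
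\[
K^i_s=\int_0^s\sigma^{-2}(Z^i_w)\dd w,\qquad U^i(t)=Z^i_{\inf\{s:\,K^i_s>t\}}.
\]
The clock $K^i$ is strictly increasing as long as it is finite, and $K^i_\infty=\infty$. So $U^i$ is a continuous process determined by $Y_0$ and $\beta^i$. Since $\sigma$ has no zeros in $(u_i,v_i)$, a change of variables gives $K^i\circ\qv{M^i}=\eta^i$. Therefore
\begin{equation}\label{pieces}
\pi_i(Y_t)=U^i(\eta^i_t),\qquad t<S,
\end{equation}
and by continuity this also holds at $t=S$ if $S<\infty$.

\textbf{3)} We now argue pathwise, outside the null set of Corollary \ref{oneway}. Let $T$ be the first entry time of $Y$ into $Q$. If $Y_0\in(u_i,v_i)$, then $Y=U^i$ up to the exit from this interval. Hence $T$ and the path up to $T$ are determined. Suppose that $T<\infty$ and put $x=Y_T$. If $x\in N_b$, then $x\notin R_+\cup R_-$ and $Y$ stays at $x$. By symmetry it remains to treat $x\in R_+$.

Let $\bar x$ be the infimum of the points of $I\setminus R_+$ to the right of $x$, or $\sup I$ if there are none. By Lemma \ref{elem}, $\bar x>x$ and $\bar x\notin R_+$; in particular $\bar x\in Q$ if $\bar x\in I$. The set $Q'=Q\cap[x,\bar x)$ is contained in $Q\cap R_+\subseteq C$, and by (iii) it is disjoint from $N_b\cup R_-$. Consequently, after $T$ the process stays in $[x,\bar x]$, spends no time in $Q'$, and never falls below a point of $Q'$ which it has visited. It thus runs through the components in $(x,\bar x)$ from left to right.

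For these components put $\widehat U^i=U^i(\eta^i_T+\cdot)$, noting that $\eta^i_T$ is already determined. Let $\zeta_i\le\infty$ be the first hitting time of $v_i$ by $\widehat U^i$. For $q\in Q'\cup\{\bar x\}$ we claim that
\[
T_q=T+\sum_{i:\,(u_i,v_i)\subseteq(x,q)}\zeta_i.
\]
By \eqref{pieces}, the time spent in such a component between $T$ and $T_q$ is at most $\zeta_i$, with equality if $T_q<\infty$. These times add up to $T_q-T$. This proves the claim, whether $T_q$ is finite or not. Again by \eqref{pieces}, and because $Q'$ is a null set,
\[
Y_t=x+\sum_{i:\,(u_i,v_i)\subseteq(x,\bar x)}\Bigl(\widehat U^i\bigl((t-T_{u_i})^+\wedge\zeta_i\bigr)-u_i\Bigr),\qquad T\le t<T_{\bar x}.
\]

Finally, suppose that $T_{\bar x}<\infty$. If $\bar x=\sup I$ or $\bar x\in N_b$, then $Y$ stays at $\bar x$. Otherwise $\bar x\in R_-$. Then a left neighbourhood of $\bar x$ is contained in $R_-$, hence disjoint from $Q'$, and so $\bar x=v_k$ for some $k$. After $T_{u_k}$ the process stays in $[u_k,v_k]$ and spends no time at the end points, which are not in $N_b$. Thus $Y_t=\widehat U^k(t-T_{u_k})$ for all $t\ge T_{u_k}$. The whole path has now been recovered.
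\end{proof}

\begin{remark}
For Eq.~\eqref{sde} without any jump condition, the two theorems apply with
\[
D=F_-,\qquad C=\overline{F_-},\qquad Q=E,\qquad Q_\pm=E_\pm\cup(E\setminus F_-).
\]
If $E=\emptyset$, uniqueness for all initial distributions is thus equivalent to $F_-=N_b=\emptyset$. In general it does not even require $E\subseteq N_b$. For example, let $f(x)=|x|^{1/2}$, $b(x)=|x|$ for $x<0$ and $b(x)=1$ for $x\ge0$. Then $C=Q=\{0\}$, $N_b=\emptyset$ and $0\in R_+\setminus R_-$, so Theorem \ref{uniqueness}(iii) holds.\dia
\end{remark}

\section{Symmetric and Skew Solutions --- Existence and Uniqueness}\label{sec:skew}

We return to the setting of Theorem \ref{old}, but with arbitrary $F$. Thus $J=\emptyset$ and $\nu(\{a\})<1/2$ for all $a$, so that
\[
D=\emptyset,\qquad C=F^*,\qquad Q=Q_+=Q_-=E.
\]
In particular, $R_\pm$ do not depend on $\nu$.

\begin{theorem}\label{skew}
(i) A skew solution exists for every initial distribution if and only if $E\subseteq N_b\cup R_+\cup R_-$. If $F\setminus E$ is countable, this condition reduces to $E\subseteq N_b$.

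(ii) A unique skew solution exists for every initial distribution if and only if $E=N_b$ and $F\setminus E$ is countable.

(iii) Every skew solution is good if and only if $F\setminus E$ is countable.

\noindent Statements (i) and (ii) also hold within the class of skew good solutions.
\end{theorem}

\begin{proof}
Since $E$ is closed, $F\setminus E$ is countable if and only if $C\subseteq E$. In that case $E\cap R_\pm=\emptyset$. Indeed, let $x\in E$ and $x\pass z$ for some $z>x$. Then $x\in C$. As $C$ is nowhere dense, $[x,z)$ contains a point $q\in C\subseteq Q_+$ with $c_+(q)>q$, contrary to (a). Now (i), (ii) and the last sentence follow from Theorems \ref{existence} and \ref{uniqueness}.

For (iii), first let $C\subseteq E$. For any solution, $\ell$ is then continuous and vanishes on $C$. Given $u<v$ in $I$, we sum \eqref{gapformula} over the components of $(u,v)\setminus C$. Since $C$ is a null set, we obtain \eqref{gapformula} for $u,v$. Letting $(u,v)$ increase to $I$ gives $Y=Y_0+M$ on $[0,S)$. The solution is therefore good.

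Now let $C\not\subseteq E$; we work in the original scale. By the reduction in Section \ref{sec:loc} it suffices to find a symmetric solution which is not good. Since $C$ is perfect and nowhere dense, $\R\setminus C$ has a bounded component $(a,v)$ with $[a,v]\cap E=\emptyset$. Choose disjoint intervals converging to $a$, each containing uncountably many points of $F_-$. Let $h_n:\R\to[0,1]$ be continuous and of bounded variation, with maximum $1$ and support in the $n$th interval, and with $\mathrm dh_n$ carried by $F_-$. (Take the difference of two suitable continuous distribution functions.) Then
\[
\rho=1+\sum_{n\ge1}h_n/n
\]
is continuous, satisfies the hypothesis of Lemma \ref{gauge}, and has infinite variation near $a$.

For the drift function $\widetilde f=\rho f$, the points $a$ and $v$ correspond to a floor and a ceiling. Alternating blocks between them, as in Case A of Proposition \ref{escape}, give a non-exploding symmetric solution $X$ which starts at $a$, reaches $v$ a.s., and is good for $\widetilde f$. By Lemma \ref{gauge} it is a symmetric solution for $f$ as well.

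Suppose that it were good for $f$, with $Y=G(X)=Y_0+M+V$. By Lemma \ref{cost}, $L_m^X(t,a)>0$ for large $t$ a.s. We can thus choose a bounded stopping time $T$ with $\EE L_m^X(T,a)>0$ such that, for both $G(X)$ and $\widetilde G(X)$, the martingale part and the total variation of the drift are bounded on $[0,T]$. Tanaka's formula gives
\[
\EE L_m^X(T,x)=\EE\Bigl[(Y_T-G(x))^+-(Y_0-G(x))^+-\int_0^T\ind_{\{Y_s>G(x)\}}\dd V_s\Bigr],
\]
which has locally bounded variation in $x$. The same is true of $\EE L^X_{\widetilde m}(T,x)=\EE L_m^X(T,x)/\rho(x)$. By continuity of the local times and Fatou's lemma, both functions are bounded away from zero near $a$. Their quotient $\rho$ then has bounded variation near $a$, a contradiction.
\end{proof}

The countability assumption in Theorem \ref{old} is therefore exactly what its two criteria require.

\begin{corollary}\label{sharp}
Let $f$ be any drift function with uncountable $F$.

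(i) For $b=1$ we have $E=N_b$, but uniqueness fails among skew good solutions, and there are skew solutions which are not good.

(ii) There is a coefficient $b$ with $E\not\subseteq N_b$ for which a skew good solution exists for every initial distribution.
\end{corollary}

\begin{proof}
For $b=1$ both $E$ and $N_b$ are empty, and (i) follows from Theorem \ref{skew}. For (ii) we work in $I$. Choose $x\in C$ with $c_+(x)=x$, and distinct bounded components $(a_n,v_n)$ of $I\setminus C$ decreasing to $x$. Choose $b$ without zeros such that
\[
\sigma^{-2}=1+\sum_n(v_n-a_n)^{-1}\ind_{(a_n,v_n)}\qquad\text{on }I.
\]
Then $E=\{x\}$ and $N_b=\emptyset$. The $n$th term contributes at most $(v_n-a_n)/2$ to \eqref{test}. Hence $x\in R_+$, and Theorem \ref{skew}(i) applies.
\end{proof}

\begin{example}
Let $F\subseteq[0,1]$ be the Cantor set with $F=F/5\cup(F+4)/5$, and let
\[
f(x)=\operatorname{dist}(x,F)^{1/2},\qquad b(x)=|x|^\kappa\ \ (x\ne0),\qquad b(0)=1,\qquad\kappa\ge0.
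\]
Since $\sum_n2^n5^{-n/2}<\infty$, $f$ is a drift function. For $x\in[0,1]$ we have $f(x/5)=f(x)/\sqrt5$ and $G(x/5)=G(x)/\sqrt5$. Over $[5^{-n-1},5^{-n}]$, the integral of $fb^{-2}$ is therefore proportional to $5^{-n(3/2-2\kappa)}$, and the integral in (b), with $z=1$, to $5^{-n(2-2\kappa)}$.

It follows that $E=\emptyset$ for $\kappa<3/4$ and $E=\{0\}$ otherwise. In the latter case $0\notin R_-$, while $0\in R_+$ if and only if $\kappa<1$. So symmetric solutions exist for every initial distribution exactly when $\kappa<1$, whereas $E\subseteq N_b$ holds only for $\kappa<3/4$.\dia
\end{example}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

A process is a semimartingale (local martingale) up to $S$ if it is one after stopping at each member of a sequence of stopping times increasing to $S$. The right local time of a continuous semimartingale $Z=Z_0+M+V$ has a version which is continuous in $t$, c\`adl\`ag in $y$, and satisfies, a.s.\ for all $t$ and $y$,
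\begin{equation}\label{jump}
L^Z(t,y)-L^Z(t,y-)=2\int_0^t\ind_{\{y\}}(Z_s)\dd V_s.
\end{equation}
For this, the occupation times formula and the It\^o--Tanaka formula, see \cite[Ch.~VI, \S1]{RY}.

Knight's theorem \cite[Ch.~V, \S1]{RY} states that pairwise orthogonal continuous local martingales $M^i$ vanishing at zero can be written as $\beta^i\circ\qv{M^i}$, with independent Wiener processes $\beta^i$ on an enlarged space. It applies to countable families through their finite subfamilies. Conditioning on events of $\mathcal F_0$ shows that $(\beta^i)$ is independent of $\mathcal F_0$. For local martingales up to the explosion time of $X$, one first changes time by the inverse of $t\mapsto t+\sup_{s\le t}|X_s-X_0|$.

For a continuous path starting in a closed interval, the Skorokhod problem asks for continuous increasing terms, each growing only at the corresponding finite end point, which keep the path in the interval. It has a unique solution, depending continuously on the path \cite{Ta}. By uniqueness, the solution commutes with continuous time changes.

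The last lemma allows us to join Wiener paths in an order which need not have a first element, or indeed any consecutive elements.

\begin{lemma}\label{concat}
Let $\beta^i$ be independent Wiener processes indexed by a countable set with a total order $\prec$. Let $\tau_i$ be a stopping time of $\beta^i$, and suppose that $s_i=\sum_{j\prec i}\tau_j<\infty$ a.s.\ for each $i$. Put $\theta^i_t=(t-s_i)^+\wedge\tau_i$ and $\zeta=\sum_i\tau_i$. Then $W=\sum_i\beta^i\circ\theta^i$ converges in $L^2$, locally uniformly in time. In the filtration generated by all $\theta^i$ and $\beta^i\circ\theta^i$, it is a continuous martingale with $\qv W_t=t\wedge\zeta$.
\end{lemma}

\begin{proof}
Fix $i$, and let $(\mathcal H_u)$ be the filtration of $\beta^i$, enlarged at time zero by all $\beta^j$ with $j\ne i$. The $\theta^i_t$ are bounded $(\mathcal H_u)$-stopping times. Thus $\beta^i\circ\theta^i$ is a martingale for $(\mathcal H_{\theta^i_t})$, with bracket $\theta^i$.

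For $j\prec i$, the variable $\theta^j_t$ is $\mathcal H_0$-measurable. For $j\succ i$,
\[
(t-s_j)^+=\Bigl(t-s_i-\theta^i_t-\sum_{i\prec k\prec j}\tau_k\Bigr)^+
\]
is $\mathcal H_{\theta^i_t}$-measurable. So the filtration in the statement is contained in $(\mathcal H_{\theta^i_t})$, and $\beta^i\circ\theta^i$ is a martingale for it as well.

The intervals $(s_i,s_i+\tau_i)$ are disjoint, so these martingales are orthogonal. Those intervals with index $j\prec i$ fill $[0,s_i]$ up to a null set, and $\sup_i(s_i+\tau_i)=\zeta$. Hence $\sum_i\theta^i_t=t\wedge\zeta$, and Doob's inequality gives the assertion.
\end{proof}

\end{document}
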